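\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\pfof}[1]{\medskip\noindent PROOF OF THEOREM \ref{#1}: }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\abschnitt}[1]{\refstepcounter{section}\vspace{0.8cm}
\begin{center}{\large\bf\thesection. #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf The Generalized Petty Conjecture for\\
Blaschke-Minkowski Homomorphisms\\[2pt] in High Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} Schuster conjectured that Petty's lower bound for the volume of projection bodies extends to all Blaschke-Minkowski homomorphisms and to the operators they induce. We prove this conjecture, with all cases of equality, in every sufficiently large dimension. The homomorphisms need be neither even nor monotone. The result follows from a stronger one: unless the homomorphism is a multiple of the projection body operator, the volume of the image of a body controls the isoperimetric ratio of that body. The constant in this estimate depends only on one ratio of multipliers and is optimal up to a factor $8$.
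\end{quote}

\abschnitt{Introduction and Statement of Main Results}

\noindent We write $\mathcal K^n$ for the space of convex bodies in $\mathbb R^n$, $n\ge3$, and $\mathcal K_0^n$ for those with interior points. The support function, area measures, volume and quermassintegrals of $K$ are denoted by $h(K,\cdot)$, $S_j(K,\cdot)$, $V(K)$ and $W_i(K)$, and $\kappa_n$ is the volume of the unit ball $B^n$. Our reference for convex geometry is \cite{Schn}.

A \emph{Blaschke-Minkowski homomorphism} is a continuous map $\Phi$ of convex bodies which commutes with rotations and takes Blaschke sums to Minkowski sums. Schuster \cite[Theorem 1.2]{Schu} showed that each such map has a \emph{generating function} $g\in C[-1,1]$, with
\begin{equation}\label{rep}
h(\Phi K,x)=\int_{S^{n-1}}g(x\cdot y)\,dS_{n-1}(K,y),\qquad x\in S^{n-1}.
\end{equation}
His argument applies to every continuous, translation invariant and rotation equivariant Minkowski valuation of degree $n-1$, so the two classes coincide. The projection body operator $\Pi$ is generated by $|t|/2$. The support function of any convex body of revolution is a generating function as well. There are further examples, such as the second mean section operator \cite{GW}, which are neither even nor monotone.

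We always assume that $\Phi$ is nontrivial, so that $\Phi B^n$ is a ball of radius $r_\Phi>0$. Replacing $S_{n-1}$ by $S_{n-1-i}$ in (\ref{rep}) defines the induced operators $\Phi_i$, $0\le i\le n-2$. The article \cite{Schu} closes with the conjecture that
\begin{equation}\label{conj}
W_{i+1}(K)^{n-i}\ \ge\ \frac{\kappa_n^{n-1-i}}{r_\Phi^{n-i}}\,W_i(\Phi_iK)\ \ge\ \kappa_nW_i(K)^{n-1-i}.
\end{equation}
The left inequality is proved there, and so is the right one for $i=n-2$.

For $\Phi=\Pi$ and $i=0$, the right inequality is the projection conjecture of Petty \cite{Pet}, and Lutwak \cite{Lut90} showed that this case implies those with $i\ge1$. Local results near the ball are due to Saroglou and Zvavitch \cite{SZ} and Ivaki \cite{Iva}. Petty's conjecture was settled in 2026: by Chen, Feng, Li, Xi and Xu \cite{Chen} for $n=3$, by Mielke-Sulz \cite{MS} for bodies of revolution, and in the preprint \cite{OAI} for all $n\ge4$. For other Minkowski valuations, the associated fixed point problem was solved locally, under regularity assumptions, in \cite{OS} and \cite{BO}. Haberl and Schuster \cite{HS} proved the weaker polar inequality for homomorphisms generated by zonoids. These results do not yield (\ref{conj}). A general $\Phi$ is not compatible with linear maps, and $\Phi K$ need not be a zonoid or even be centrally symmetric.

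We prove the conjecture for all Blaschke-Minkowski homomorphisms in high dimensions.

\begin{satz}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let $\Phi$ be a nontrivial Blaschke-Minkowski homomorphism, and let $0\le i\le n-2$. Then (\ref{conj}) holds for every $K\in\mathcal K^n$ with $\dim K\ge n-i$. If $i=0$ and $\Phi$ is a multiple of $\Pi$, equality on the right holds precisely for ellipsoids. In all other cases it holds precisely for balls.
\end{satz}

More is true. For $K\in\mathcal K_0^n$, define the normalized surface area measure and the isoperimetric ratio by
\[
\mu_K=\frac{S_{n-1}(K,\cdot)}{n\kappa_n^{1/n}V(K)^{(n-1)/n}},\qquad I(K)=\mu_K(S^{n-1})\ge1 .
\]
Let $g_0,g_1,g_2,\dots$ be the Legendre coefficients of $g$, so that $r_\Phi=n\kappa_ng_0$, and put
\[
\tau_\Phi=1-(n+1)\,g_2/g_0 .
\]
We will see that $0\le\tau_\Phi\le2$, and that $\tau_\Phi=0$ only for the multiples of $\Pi$.

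\begin{satz}\label{quant}
If $n\ge n_0$, then for every nontrivial Blaschke-Minkowski homomorphism $\Phi$ and every $K\in\mathcal K_0^n$,
\[
1+\frac{\tau_\Phi}4\Big(I(K)^{1-3/n}-1\Big)\ \le\ \left(\frac{\kappa_n^{n-2}\,V(\Phi K)}{r_\Phi^n\,V(K)^{n-1}}\right)^{1/n}\le\ I(K).
\]
\end{satz}

The upper bound is the left inequality of (\ref{conj}) for $i=0$. The lower bound reverses it, up to the factor $\tau_\Phi/4$ and the exponent $1-3/n$, for bodies arbitrarily far from the ball. Along ellipsoids tending to the ball, a second order expansion of the middle term gives $1+\tau_\Phi(2-\tau_\Phi)(I-1)+o(I-1)$. So $\tau_\Phi/4$ cannot be replaced by anything larger than $2\tau_\Phi$.

Both theorems are derived from an inequality for two bodies.

\begin{satz}\label{bil}
Let $n\ge n_0$ and let $g$ generate a nontrivial Blaschke-Minkowski homomorphism $\Phi$. For $K,L\in\mathcal K_0^n$, put $\B(K,L)=\iint g(x\cdot y)\,d\mu_K(x)\,d\mu_L(y)$. Then
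\[
\B(K,L)\ \ge\ g_0\Big(1+\frac{\tau_\Phi}4\big(\max\{I(K),I(L)\}^{1-3/n}-1\big)\Big).
\]
\end{satz}

We do not estimate $n_0$, which our argument makes very large. The proof says nothing about the dimensions $3\le n<n_0$.

Three ideas are taken from \cite{OAI}. We represent measures by gradients of gauges, remove harmonics of degree two by a fixed point argument, and replace the kernel by its tangent at the ball. In \cite{OAI} the last step rests on the convexity of $|x\cdot y|$, and the second on its affine invariance. Our kernels have neither property, and they have odd harmonics. We therefore normalize the two bodies separately and keep the term $|x||y|$ of the kernel without linearizing it. By the classical isoperimetric inequality this term produces a surplus. We show that in high dimensions the surplus absorbs all errors caused by the missing convexity, invariance and symmetry. One remaining case is treated with the affine isoperimetric inequality.

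\abschnitt{Spherical Harmonics in High Dimensions}

\noindent From now on $n$ exceeds a large absolute constant. The letter $C$ stands for positive absolute constants, which may depend on integer parameters that stay bounded. We write $x\lesssim y$ for $x\le C(\log n)^Cy$, and we put
\[
p=1+1/\log n,\qquad \delta=(\log n)^{-1/2}.
\]
The symbol $|\cdot|$ denotes both the Euclidean and the Hilbert-Schmidt norm.

Throughout, $u$ and $v$ are independent uniform points of $S^{n-1}$, $t=u\cdot v$, and $\E$ is the expectation. For a function $U$ on $S^{n-1}$ with values in a Euclidean space, $\pi_jU$ is the componentwise projection onto the space $\mathcal H_j$ of spherical harmonics of degree $j$. On $\mathcal H_j$ the spherical Laplacian is $\Delta=-\Lambda_j$, where $\Lambda_j=j(j+n-2)$. The following facts can be found in \cite{Gro}.

If $\chi_j=\E[\chi(t)P_j^n(t)]$ are the Legendre coefficients of $\chi$, the Funk-Hecke theorem gives
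\begin{equation}\label{FH}
\E[\chi(t)\,U(u)\cdot\tilde U(v)]=\sum_{j\ge0}\chi_j\langle\pi_jU,\pi_j\tilde U\rangle .
\end{equation}
Integration by parts gives
\begin{equation}\label{ibp}
(n-1)\chi_j=\E\big[(1-t^2)\chi'(t)P^{n+2}_{j-1}(t)\big],\qquad j\ge1 .
\end{equation}
By Laplace's integral, $|P_j^n(t)|$ is at most the mean of $x^{j/2}$, where $x=t^2+(1-t^2)\zeta^2$ and $\zeta$ is a coordinate of a uniform point of $S^{n-2}$. For $j\ge k$ we have $j^2x^{j/2}\le Cx^{k/2}(1-x)^{-2}$, and $1-x=(1-t^2)(1-\zeta^2)$. Hence, for fixed $k\ge1$,
\begin{equation}\label{leg}
j^2|P_j^n(t)|\le C(1-t^2)^{-2}\big(|t|^k+n^{-k/2}\big),\qquad j\ge k .
\end{equation}

The Poisson semigroup is hypercontractive \cite{Bec}. Its kernel is positive, so this carries over to vector valued functions and yields
\begin{equation}\label{hyp}
\|\pi_jU\|_2\le(\log n)^{j/2}\|U\|_p,\qquad \|\pi_jU\|_4\le3^{j/2}\|\pi_jU\|_2 .
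\end{equation}
We will combine this with the elementary bound
\begin{equation}\label{int}
\|U\|_q\le C\|U\|_1^{1/q}\qquad\mbox{if }|U|\le n^2\mbox{ and }1\le q\le1+3/\log n .
\end{equation}
Finally, the spherical isoperimetric inequality (see \cite{Led}) implies for real Lipschitz functions $U$, with spherical gradient $\nabla_SU$, that
\begin{equation}\label{che}
\E|U-\operatorname{med}U|\le Cn^{-1/2}\,\E|\nabla_SU| .
\end{equation}

\begin{lem}\label{dec}
Suppose that $\E[|\chi(t)|\,|t|^k(1-t^2)^{-2}]\le C\alpha n^{-k/2}$ for $0\le k\le10$. Then $|\chi_j|\le C\alpha n^{-\min\{j,10\}/2}$ for all $j\ge0$, and
\[
\big|\E[\chi(t)U(u)\cdot\tilde U(v)]-\chi_0\,\E U\cdot\E\tilde U\big|\lesssim\alpha\big(n^{-1/2}\|U\|_p\|\tilde U\|_p+n^{-5}\|U\|_2\|\tilde U\|_2\big).
\]
\end{lem}
\pf The first claim follows from (\ref{leg}). For the second, use (\ref{hyp}) on the terms of (\ref{FH}) with $1\le j\le9$ and the Cauchy-Schwarz inequality on the rest. \eop

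\abschnitt{Generating Functions}

\noindent Convolve a generating function with the zonal probability densities proportional to $(1+t)^k$. The results are polynomials which converge uniformly to it. They are again generating functions, because this convolution maps surface area measures to surface area measures. So it suffices to prove Theorem \ref{bil} when $g$ is a polynomial. We assume this in Sections 3 and 5, except in Lemma \ref{tau}.

Functions on $S^{n-1}$ are extended to $\mathbb R^n$ with homogeneity one, and $\nabla$, $\nabla^2$ denote Euclidean derivatives. For generating functions which are support functions, the expressions in the next lemma appear, with $c=0$, in \cite{OS} and \cite{BO}.

\begin{lem}\label{ab}
There is $c\in\mathbb R$ such that on $[-1,1]$,
\[
a:=g-tg'+ct\ge0,\qquad b:=a+(1-t^2)g''\ge0 .
\]
\end{lem}
\pf Fix orthogonal unit vectors $x,e$. Differentiating (\ref{rep}) shows that $\nabla^2h(\Phi K,x)[e,e]$ is the integral of
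\begin{equation}\label{hess}
y\mapsto(g-tg')(x\cdot y)+g''(x\cdot y)(e\cdot y)^2
\end{equation}
against $S_{n-1}(K,\cdot)$. This integral is nonnegative for all $K$. By \cite[Lemma 4.2]{Schu}, the function (\ref{hess}) becomes nonnegative after adding a linear function. Averaging over the orthogonal maps that fix $x$ and preserve $\{\pm e\}$, we may take this linear function to be $c\,x\cdot y$. Now choose $(e\cdot y)^2=0$ and $(e\cdot y)^2=1-(x\cdot y)^2$. \eop

Replacing $g(t)$ by $g(-t)$ changes the sign of $c$ and preserves $g_0$ and $g_2$. In Theorem \ref{bil} it amounts to replacing $L$ by $-L$. So we assume $c\ge0$. Put
\[
\alpha=\E a(t),\qquad\beta=\frac{\E b(t)}{n-1},\qquad w=\frac{2(a+2c)}{1-t^2},\qquad\varepsilon_j=j^{-2}n^{-\min\{j-1,10\}/2},
\]
and let $\lambda_j$ be the Legendre coefficients of $g'$. By (\ref{ibp}),
\begin{equation}\label{lam}
\lambda_j=\frac{\E[(b-a)P_{j-1}^{n+2}]}{n-1},\qquad\lambda_1=\beta-\frac\alpha{n-1},\qquad g_0=\alpha+\lambda_1=\beta+\frac{n-2}{n-1}\,\alpha .
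\end{equation}
Differentiating $a$ gives
\begin{equation}\label{ode}
(1-t^2)a'=t(a-b)+c(1-t^2).
\end{equation}

\begin{lem}\label{mom}
We have $c\le10\alpha$. For fixed integers $k,l\ge0$,
\begin{align}
\E[a\,|t|^k(1-t^2)^{-l}]&\le C\alpha n^{-k/2},\label{ma}\\
\E[b\,|t|^k(1-t^2)^{-l}]&\le C\alpha n^{1-k/2}\qquad\mbox{if }k\ge2.\label{mb}
\end{align}
Moreover, $|\lambda_2|\le C\alpha\varepsilon_2$, and $|\lambda_j|\le C(\alpha+\beta)\varepsilon_j$ for $j\ge3$.
\end{lem}
\pf Let $q=a\sqrt{1-t^2}$. By (\ref{ode}),
\[
q'=-tb/\sqrt{1-t^2}+c\sqrt{1-t^2}.
\]
Hence $q\ge0.3c$ on $[-\frac12,0]$, and so $c\le10\alpha$. The function $q+c(1-|t|)$ increases on $[-1,0]$, decreases on $[0,1]$, and has mean at most $11\alpha$. It is therefore negatively correlated with every increasing function of $|t|$. Taking the function $|t|^k(1-t^2)^{-l-1/2}$ gives (\ref{ma}).

Next, (\ref{ode}) and (\ref{ibp}) with $j=1$ give
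\[
\E[tb\chi]=\E\big[a\big((1-t^2)\chi'-(n-2)t\chi\big)\big]+c\,\E[(1-t^2)\chi].
\]
For $\chi=t|t|^{k-2}(1-t^2)^{-l}$ the last term vanishes and $t\chi\ge0$, so (\ref{mb}) follows from (\ref{ma}). For $\chi=1$ we get $|\E[tb]|\le C\sqrt n\,\alpha$, which bounds $\lambda_2$ by (\ref{lam}).

For $j\ge3$, insert (\ref{leg}), in dimension $n+2$ and with $k=\min\{j-1,10\}$, into (\ref{lam}). Then use (\ref{ma}), (\ref{mb}) and
\[
\E[b(1-t^2)^{-2}]\le\E b+2\E[bt^2(1-t^2)^{-2}]\le n\beta+C\alpha .
\]
\eop

In particular, Lemma \ref{dec} applies to the kernels $g-tg'$, $w$ and $nt^2w$.

\begin{lem}\label{tau}
If $g$ is a polynomial, then $\alpha/2\le\tau_\Phi g_0\le2\alpha$. For every nontrivial $\Phi$ we have $0\le\tau_\Phi\le2$, and $\tau_\Phi=0$ if and only if $\Phi$ is a multiple of $\Pi$.
\end{lem}
\pf We have $1-t^2=\frac{n-1}n(1-P_2^n)$, and $\E[(1-t^2)tg']=(n-1)g_2$ by (\ref{ibp}). Hence
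\[
\tau_\Phi g_0=\tfrac n{n-1}\,\E[(1-t^2)a].
\]
With (\ref{ma}) and (\ref{lam}) this gives the stated bounds, and $0\le\tau_\Phi\le2$ persists in the limit.

Suppose that $\tau_\Phi=0$. Then $\alpha$ and $c$ tend to zero along the polynomial approximations of $g$. So $g-tg'=0$ on $(-1,1)$ in the sense of distributions, and $g$ is a multiple of $|t|$ plus a linear function. Conversely, $g_2/g_0=1/(n+1)$ for $g=|t|$. \eop

The following lemma is our substitute for convexity of the kernel.

\begin{lem}\label{point}
Let $-1\le s\le1$.
\begin{enumerate}
\item[(a)] For $|t|<1$, \ $g(s)\ge g'(t)s+g(t)-tg'(t)-w(t)(s-t)^2$.
\item[(b)] If $\beta\ge n^{-1/4}g_0$, then for a choice of sign that does not depend on $s$,
\[
g(s)\ge g'(0)s+\tfrac18n^{1/4}g_0\,(\pm s)_+-Cg_0 .
\]
\end{enumerate}
\end{lem}
\pf Write $t=\cos\theta$ and $s=\cos\vartheta$ with $\theta,\vartheta\in[0,\pi]$. The function $y=g\circ\cos$ solves $y''+y=b\circ\cos-c\cos$. Variation of constants gives
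\begin{equation}\label{voc}
\begin{split}
g(s)\ge{}&g'(t)s+(g-tg')(t)\cos(\vartheta-\theta)-c\big(1-\cos(\vartheta-\theta)\big)\\
&+\int_\theta^\vartheta b(\cos x)\sin(\vartheta-x)\,dx ,
\end{split}
\end{equation}
and the integral is nonnegative. We have $g-tg'+c\le a+2c$ and
\[
|s-t|=2\sin\tfrac{\vartheta+\theta}2\,\sin\tfrac{|\vartheta-\theta|}2\ge\sin\theta\,\sin\tfrac{|\vartheta-\theta|}2 .
\]
Thus $1-\cos(\vartheta-\theta)\le2(s-t)^2/(1-t^2)$, and (a) follows.

In (b), we have $\E b\ge(n-1)n^{-1/4}g_0$ and $\E[bt^2]\le Cg_0$. So for some $\rho=Cn^{-3/8}$, the set $|t|\le\rho$ contributes at least $\frac12n^{3/4}g_0$ to $\E b$. The density of $\arccos t$ is at most $\sqrt n$. Hence the integral of $b(\cos x)$ is at least $\frac14n^{1/4}g_0$ over one of the two sets $0\le\pm\cos x\le\rho$. If $x$ lies in this set and $\pm s>2\rho$, then $x$ lies between $\pi/2$ and $\vartheta$, and $|\sin(\vartheta-x)|\ge\frac12|s|-\rho$. Now use (\ref{voc}) with $\theta=\pi/2$, together with $g(0)=a(0)\ge0$ and $c\le Cg_0$. \eop

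\abschnitt{Surface Area Measures and Gradient Maps}

\noindent In our normalization, Minkowski's inequality reads
\begin{equation}\label{mink}
\int h(M,\cdot)\,d\mu_K\ge(V(M)/\kappa_n)^{1/n},\qquad M\in\mathcal K^n .
\end{equation}
Call a support function $f$, positive on $S^{n-1}$, \emph{normalized} if
\[
\E f=1,\qquad\E\nabla f=0,\qquad\E[\nabla f(u)\otimes u]=\Id/n .
\]
For such $f$ we write
\[
\varphi=f-1,\qquad Z=\nabla f-u,\qquad\gamma=\tfrac1n\log\E f^{-n}.
\]
Then $\pi_0Z=\pi_1Z=0$. By Jensen's inequality $\gamma\ge0$, with equality only if $f=1$ on the sphere.

The next result is a version without symmetry of the representation and position in \cite{OAI}.

\begin{prop}\label{repr}
For every $K\in\mathcal K_0^n$ there are a normalized $f$ and a symmetric positive definite matrix $A$ such that $\det A\ge e^{n\gamma}$ and
\begin{equation}\label{law}
\int\chi\,d\mu_K=\E\,\chi(A\nabla f(u))\qquad\mbox{for all }\chi\in C(S^{n-1}).
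\end{equation}
\end{prop}
\pf Let $\mu$ be a finite measure on $S^{n-1}$ that is not concentrated on a closed hemisphere. Huang, Lutwak, Yang and Zhang \cite{HLYZ} proved that $\mu$ is the $L_1$ integral curvature of a body with the origin in its interior. For the support function $f$ of that body, this means that $\int\chi\,d\mu=\E\chi(\nabla f)$ for all $\chi$.

This $f$ is unique. Indeed, let $f_1$ be another solution, and let $f^*$ be the support function of $\{f\le1\}$. Then $f^*(\nabla f)=1$ and $f^*(\nabla f_1)\ge f_1/f$, so $\E[f_1/f]\le1$. By symmetry $\E[f/f_1]\le1$, whence $f_1=f$.

Also, $f$ depends continuously on $\mu$. Since $\E f\le\mu(S^{n-1})$, the solutions for a convergent sequence of measures form a precompact family. Their gradients converge boundedly almost everywhere along uniformly convergent subsequences. So every limit solves the limiting equation. It is positive because the limiting measure is not concentrated on a closed hemisphere.

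For a symmetric traceless matrix $H$, let $f_H$ be the solution for the measure $\chi\mapsto\int\chi(e^Hx)\,d\mu_K(x)$, and put
\[
T(H)=\E[\nabla f_H\otimes u]/\E f_H .
\]
This matrix is symmetric and has trace one. Let $h_1\ge\dots\ge h_n$ be the eigenvalues of $H$, with orthonormal eigenvectors $e_i$. Then $\E|\nabla f_H\cdot e_i|=e^{h_i}\int|x\cdot e_i|\,d\mu_K$, and $\E f_H$ is at least a dimensional constant times $\sup|\nabla f_H|$. Hence $|T(H)e_i\cdot e_i|\le C_Ke^{h_i-h_1}$, with $C_K$ independent of $H$. Consequently,
\[
\tr(T(H)H)=h_1-\sum_i(h_1-h_i)\,T(H)e_i\cdot e_i\ge h_1-nC_K>0
\]
for large $|H|$. By Brouwer's theorem, $T(H)=\Id/n$ for some $H$.

Now $f=f_H/\E f_H$ and $A=(\E f_H)e^{-H}$ satisfy (\ref{law}). Moreover $\E\nabla f=0$, because $\mu_K$ has its centroid at the origin. For $M=A^{-1}\{f\le1\}$, the left side of (\ref{mink}) equals $1$, while $V(M)/\kappa_n=\E f^{-n}/\det A$. This gives the bound for $\det A$. \eop

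Part (a) of the next lemma is an estimate of a type known from the local theory of normed spaces; compare \cite{PV}.

\begin{lem}\label{gauge}
Let $f$ be normalized.
\begin{enumerate}
\item[(a)] $|\nabla f|\le4\delta\sqrt n$ and $\|\varphi\|_2\le C\delta$.
\item[(b)] $\|\varphi\|_2^2\le C\delta\min\{1,\gamma\}$ and $\|\varphi\|_p\le C(\sqrt{\gamma/n}+\gamma^{1/p})$.
\item[(c)] $\|\pi_jZ\|_2\le Cj\sqrt n\,(\|\pi_{j-1}\varphi\|_2+\|\pi_{j+1}\varphi\|_2)$ for all $j\ge1$.
\item[(d)] $\|\pi_j(Z\cdot e)\|_2^2\le C\delta$ for $2\le j\le5$ and every unit vector $e$.
\end{enumerate}
\end{lem}
\pf (a) Let $f$ attain its maximum over $S^{n-1}$ at $e$. Then $|\nabla f|\le f(e)$ and $f(x)\ge f(e)\,x\cdot e$. Let $G$ be a standard Gaussian vector, $G_1=G\cdot e$ and $\bar f=\E f(G)\le\sqrt n$. Let $F$ be the even part of $s\mapsto\E[f(G)\,|\,G_1=s]$.

The function $F$ is convex, with $F(s)\ge f(e)|s|/2$ and $F(0)\le\bar f$. The normalization gives $\E[G_1F'(G_1)]=\bar f/n$. Since $F'$ is odd and increasing,
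\[
F'(s)\sqrt{2/\pi}\,e^{-s^2/2}\le\bar f/n\qquad\mbox{for }s>0 .
\]
At $s=\sqrt{\log n}$ we obtain $F(s)\le F(0)+sF'(s)\le2\bar f$, so $f(e)\le4\delta\sqrt n$. The second claim follows from Poincar\'e's inequality.

(b) We first show that
\begin{equation}\label{hub}
\E\min\{n\varphi^2,|\varphi|\}\le6\gamma .
\end{equation}
If $\gamma\le1/n$, this follows from $f^{-n}\ge e^{-n\varphi}$, $\E\varphi=0$ and $e^{-x}-1+x\ge\frac13\min\{x^2,|x|\}$. If $\gamma>1/n$, Jensen's inequality gives $\exp(n\E\varphi_-)\le1+\E f^{-n}\le2e^{n\gamma}$, so that $\E|\varphi|=2\E\varphi_-\le4\gamma$.

Put $U=(|\varphi|-1/n)_+$. By (\ref{hub}), $\E U\le6\gamma$ and $\||\varphi|-U\|_2^2\le6\gamma/n$. With (\ref{int}) this bounds $\|\varphi\|_p$. By (\ref{che}) and (a),
\[
\E U^2\le4(\E U)^2+Cn^{-1/2}\E[U|\nabla f|]\le C\delta\,\E U\le C\delta\gamma .
\]
Together with (a), this bounds $\|\varphi\|_2$.

(c) For $\chi\in\mathcal H_k$, the components of $\nabla\chi$ lie in $\mathcal H_{k-1}\oplus\mathcal H_{k+1}$, and $\|\nabla\chi\|_2^2=(1+\Lambda_k)\|\chi\|_2^2$. Apply this to $Z=\nabla\varphi$.

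(d) By convolution we may assume that $f$ is smooth. Let $\chi\in\mathcal H_j$ with $\|\chi\|_2=1$. Since $\nabla^2f$ is positive semidefinite and $\nabla_S(\partial_ef)=\nabla^2f\,e$,
\[
\big(\Lambda_j\E[\chi\,\partial_ef]\big)^2=\big(\E\nabla^2f[e,\nabla_S\chi]\big)^2\le\E\nabla^2f[e,e]\cdot\E\nabla^2f[\nabla_S\chi,\nabla_S\chi].
\]
The first factor equals $(n-1)\E[(u\cdot e)\partial_ef]=(n-1)/n$. For the second we use the identities
\[
|\nabla_S\chi|^2=\tfrac12\Delta\chi^2+\Lambda_j\chi^2,\qquad\operatorname{div}\operatorname{div}(\nabla_S\chi\otimes\nabla_S\chi)=\tfrac14\Delta^2\chi^2 .
\]
On tangent vectors $\nabla^2f=\nabla_S^2f+f\,\Id$. So by (\ref{hyp}) the second factor is
\[
\Lambda_j+\E\big[\varphi\,(\tfrac14\Delta^2+\tfrac12\Delta+\Lambda_j)\chi^2\big]\le\Lambda_j+C\Lambda_j^2\|\varphi\|_2 .
\]
Thus $\|\pi_j\partial_ef\|_2^2\le1/\Lambda_j+C\|\varphi\|_2\le C\delta$. \eop

\abschnitt{The Inequality for Two Bodies}

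\noindent Fix $K,L\in\mathcal K_0^n$, and write $\B=\B(K,L)$ and
\[
m=I(K)I(L)-1\ge0 .
\]
We apply Proposition \ref{repr} to both bodies and mark the objects belonging to $L$ with a tilde. Choose an orthogonal $R$ such that $A\tilde AR$ is symmetric positive definite. Then replace $\tilde f$ by $\tilde f\circ R$ and $\tilde A$ by $R^{-1}\tilde AR$. Now the fields
\[
X(u)=A\nabla f(u),\qquad Y(v)=R\tilde A\nabla\tilde f(v)
\]
represent $\mu_K$ and $\mu_L$ in the sense of (\ref{law}), and $D=AR\tilde A$ is symmetric positive definite. With $s=X\cdot Y/(|X||Y|)$ we have
\begin{equation}\label{Bd}
\B=\E[|X||Y|g(s)],\qquad d:=\langle\pi_1X,\pi_1Y\rangle=\frac{\tr D}n\ge e^{\gamma+\tilde\gamma}.
\end{equation}
Furthermore, $\E X=\E Y=0$ and
\begin{equation}\label{chain}
1\le e^\gamma\le\tr A/n=\E[X\cdot u]\le\E|X|=I(K).
\end{equation}
By Lemma \ref{gauge} (a), this gives $|X|\le n^{3/2}I(K)$. So (\ref{int}) yields
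\begin{equation}\label{size}
\|X\|_2\le n^{3/4}I(K),\qquad\|X\|_q\le CI(K)\quad\mbox{for }q\le1+3/\log n .
\end{equation}
The same holds for $R^{-1}Y$ and $L$.

The first estimate concerns the part of the kernel that resembles $|t|$.

\begin{lem}\label{aff}
$\displaystyle\sum_{j\ge3}\varepsilon_j|\langle\pi_jX,\pi_jY\rangle|\le C\delta\,(d-1)$.
\end{lem}
\pf Let $dx_i$ be the eigenvalues of $D$, with orthonormal eigenvectors $e_i$, and put $z=\frac1n\sum_{x_i>4}x_i\le1$. Since $\sum x_i=n$, and $x-1-\log x\ge x/4$ for $x\ge4$,
\[
\log d=\frac1n\log\det D+\frac1n\sum_i(x_i-1-\log x_i)\ge\gamma+\tilde\gamma+\frac z4 .
\]
For $j\ge2$,
\[
\langle\pi_jX,\pi_jY\rangle=d\sum_ix_i\langle\pi_j(Z\cdot e_i),\pi_j(\tilde Z\cdot e_i)\rangle .
\]
We have $\varepsilon_j\le1/(nj^2)$ for $j\ge3$. So by Lemma \ref{gauge} (c) and (b), the indices with $x_i\le4$ contribute at most
\[
Cd\|\varphi\|_2\|\tilde\varphi\|_2\le C\delta d\min\{1,\gamma+\tilde\gamma\}.
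\]
For the other indices, use Lemma \ref{gauge} (d) if $j\le5$. If $j\ge6$, use Lemma \ref{gauge} (a) and $\varepsilon_j\le n^{-5/2}$. These indices contribute at most $dnz(C\delta/n+n^{-3/2})\le C\delta dz$. The total is at most $C\delta d\min\{1,\log d\}\le2C\delta(d-1)$. \eop

Now insert Lemma \ref{point} (a) into (\ref{Bd}):
\[
\B\ge\E[g'(t)X\cdot Y]+\E[(g-tg')(t)|X||Y|]-\R_2,\qquad\R_2:=\E[w(t)|X||Y|(s-t)^2].
\]
Expand the first two terms by (\ref{FH}). Their leading terms are $\lambda_1d$ and $\alpha(1+m)$. By (\ref{lam}) and Lemmas \ref{dec}, \ref{mom} and \ref{aff}, we obtain the basic inequality
\begin{equation}\label{basic}
\B\ \ge\ g_0+\frac\beta2(d-1)+\alpha m-C\alpha\R_1-\R_2 ,
\end{equation}
where
\[
\R_1=\frac{d-1}n+\sum_{j\ge1}n^{-\min\{j,10\}/2}\big\|\pi_j|X|\big\|_2\big\|\pi_j|Y|\big\|_2+\sum_{j\ge2}\varepsilon_j\|\pi_jX\|_2\|\pi_jY\|_2 .
\]
The term $\alpha m$ is the isoperimetric surplus. To show that it absorbs both remainders, we need to know how close $X$ is to the identity when $m$ is small.

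\begin{lem}\label{near}
Let $m\le1$. The following estimates hold for $X$ and $A$, and likewise for $R^{-1}Y$ and $\tilde A$.
\begin{enumerate}
\item[(a)] $|A-\Id|^2\lesssim nm$ and $\|X-u\|_2^2\lesssim n^{3/2}m$.
\item[(b)] If $m\le n^{-1/3}$, then $\|\pi_j|X|\|_2\lesssim n^{1/6}\sqrt m$ for $1\le j\le10$, and $\|\pi_jX\|_2\lesssim n^{1/6}\sqrt m$ for $2\le j\le10$.
\end{enumerate}
Moreover, $|R-\Id|^2\lesssim nm$ and $d-1\lesssim m$.
\end{lem}
\pf Put $\ell=X\cdot u$, $N=X-\ell u$ and $\psi=|X|-\ell\ge0$. By (\ref{chain}), each of $\gamma$, $\E\psi$ and $\tr A/n-1$ lies in $[0,m]$. Since $|N|^2\le2|X|\psi$, H\"older's inequality and (\ref{size}) give
\begin{equation}\label{tang}
\|N\|_p^2\le2\|X\|_{p/(2-p)}\,\E\psi\le Cm,\qquad\|N\|_2^2\le4n^{3/2}m .
\end{equation}
Let $T=A-\Id$ and $\eta=|T|/\sqrt n=\|Tu\|_2$. Then
\begin{equation}\label{rad}
\ell-1=\varphi+\nabla f\cdot Tu=\varphi+u\cdot Tu+Z\cdot Tu ,
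\end{equation}
so $\|\ell-1\|_2\le C\sqrt m+4\delta\sqrt n\,\eta$ by Lemma \ref{gauge}.

The traceless part $T_0$ of $T$ satisfies $\|u\cdot T_0u\|_2\le\sqrt2\,|T_0|/n$ and
\[
|T_0|^2/n=\E[X\cdot T_0u]=\E[N\cdot T_0u]+\E[(\ell-1)\,u\cdot T_0u].
\]
Therefore,
\[
\eta\le m+|T_0|/\sqrt n\le m+\|\pi_1N\|_2+\sqrt{2/n}\,\|\ell-1\|_2\le\|\pi_1N\|_2+C\sqrt m+6\delta\eta .
\]
By (\ref{hyp}) and (\ref{tang}), we conclude that $\eta\lesssim\sqrt m$. Hence $\|\ell-1\|_2^2\lesssim nm$, and (a) follows.

For (b), let $\chi\in\mathcal H_j$ with $\|\chi\|_2=1$ and $1\le j\le11$. The field $\chi\,Tu$ is a polynomial of degree at most $j+1$, and $\|\chi\,Tu\|_2\le C\eta$ by (\ref{hyp}). So Lemma \ref{gauge} (c) and (\ref{hyp}) give $|\E[\chi\,Z\cdot Tu]|\lesssim\eta\sqrt n\,\|\varphi\|_p$. By (\ref{rad}) and Lemma \ref{gauge} (b),
\[
\|\pi_j\ell\|_2\lesssim\sqrt m+\sqrt{nm}\,\big(\sqrt{m/n}+m^{1/p}\big)\lesssim n^{1/6}\sqrt m .
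\]
We have $\pi_j|X|=\pi_j\ell+\pi_j\psi$ and $\pi_jX=\pi_jN+\pi_j((\pi_{j-1}\ell+\pi_{j+1}\ell)u)$. Since $\|\psi\|_p\le Cm^{1/p}$ by (\ref{int}), claim (b) follows from (\ref{hyp}) and (\ref{tang}).

Finally, let $\tilde T=\tilde A-\Id$. As $D$ is positive definite, $\tr((\Id-R^{-1})D)\ge0$. Inserting $D=(\Id+T)R(\Id+\tilde T)$, we obtain
\[
\tfrac12|R-\Id|^2\le|R-\Id|\,(|T|+|\tilde T|)+2|T||\tilde T| .
\]
This bounds $R-\Id$. The bound for $d$ follows from $2nd\le|A|^2+|\tilde A|^2$ and $|A|^2/n\le1+2m+\eta^2$. \eop

\begin{lem}\label{rem}
\begin{enumerate}
\item[(a)] In all cases, $\R_1\lesssim n^{-1/6}m$.
\item[(b)] If $m\le n^{-1/30}$, then $\R_2\lesssim n^{-1/40}\alpha m$.
\item[(c)] If $\beta\ge n^{-1/4}g_0$ and $\B\le2g_0(1+m)$, then $\R_2\lesssim n^{-1/4}\alpha(1+m)$.
\end{enumerate}
\end{lem}
\pf (a) By (\ref{hyp}) and (\ref{size}), $\R_1\lesssim n^{-1/2}(1+m)$. This suffices if $m\ge n^{-1/3}$. If $m\le n^{-1/3}$, use Lemma \ref{near} (b) for the terms with $j\le10$ and Lemma \ref{near} (a) for the others. This gives $\R_1\lesssim(n^{-1}+n^{-1/2+1/3}+n^{-5+3/2})m$.

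(b) Put $\xi=X/|X|-u$, $\tilde\xi=Y/|Y|-v$, $\omega=|X||\xi|^2$ and $\tilde\omega=|Y||\tilde\xi|^2$. Then $\E\omega=2\E\psi\le2m$. By the corresponding bound for $R^{-1}Y$,
\[
\E\tilde\omega\le4m+2\E\big[|Y|\,|(R-\Id)v|^2\big].
\]
The last term is $\lesssim|R-\Id|^2/n\lesssim m$ by (\ref{hyp}) and (\ref{size}), since $|(R-\Id)v|^2$ is a quadratic polynomial. Both $\omega$ and $\tilde\omega$ are at most $8n^{3/2}$. Hence
\[
\|\omega\|_p,\ \|\tilde\omega\|_p\lesssim m^{1/p},\qquad\|\omega\|_2,\ \|\tilde\omega\|_2\lesssim n^{3/4}\sqrt m .
\]

Since $s-t=\xi\cdot v+u\cdot\tilde\xi+\xi\cdot\tilde\xi$, it suffices to treat the squares of these three terms. By Lemma \ref{dec}, the third contributes at most
\[
\E[w\,\omega\tilde\omega]\lesssim\alpha(m^{2/p}+n^{-7/2}m)\lesssim n^{-1/40}\alpha m .
\]

For the first, write $v=tu+\sqrt{1-t^2}\,\zeta$. Given $u$, the vector $\zeta$ is uniform on $S^{n-1}\cap u^\perp$ and independent of $t$. Let $\mathcal E$ be the event that $|t|>n^{-1/4}$ or $|\xi\cdot\zeta|>n^{-1/4}|\xi|$. Markov's inequality for tenth moments and (\ref{ma}) give $\E[w\mathbf 1_{\mathcal E}\,|\,u]\le C\alpha n^{-5/2}$. Outside $\mathcal E$ we have $|\xi\cdot v|\le2n^{-1/4}|\xi|$. Since $|Y|\le2n^{3/2}$,
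\[
\E[w|X||Y|(\xi\cdot v)^2]\le4n^{-1/2}\,\E[w\,\omega|Y|]+C\alpha n^{-1}\E\omega .
\]
By (\ref{size}) and Lemma \ref{near} (a), $\||Y|-1\|_p\lesssim\min\{1,n^{3/4}\sqrt m\}$ and $\||Y|-1\|_2\lesssim n^{3/4}\sqrt m$. Writing $|Y|=1+(|Y|-1)$ and using Lemma \ref{dec}, we get
\[
\E[w\,\omega|Y|]\lesssim\alpha\big(m+m^{1/p}\min\{1,n^{3/4}\sqrt m\}\big)\lesssim\alpha m .
\]
In the last step we used $m^{1/p-1}\le m^{-1/\log n}=e^{3/2}(n^{3/2}m)^{-1/\log n}$. So the first term contributes $\lesssim n^{-1/2}\alpha m$. The second is treated in the same way.

(c) Since $\E[X\cdot Y]=0$, Lemma \ref{point} (b) gives
\[
\B\ge\tfrac1{16}n^{1/4}g_0\,\E|X\cdot Y|-Cg_0(1+m).
\]
Hence $\E|X\cdot Y|\le Cn^{-1/4}(1+m)$.

Now use $(s-t)^2\le2s^2+2t^2$. By Lemma \ref{dec} for the kernel $nt^2w$ and (\ref{size}), $\E[wt^2|X||Y|]\lesssim\alpha(1+m)/n$. Further, $|X||Y|s^2=U\cdot\tilde U$, where $U=X\otimes X/|X|$ and $\tilde U=Y\otimes Y/|Y|$. As $|U|=|X|$ and $\E U\cdot\E\tilde U\le\E|X\cdot Y|$, Lemma \ref{dec} gives
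\[
\E[w|X||Y|s^2]\lesssim\alpha\,\E|X\cdot Y|+\alpha n^{-1/2}(1+m).
\]
\eop

It remains to consider small $\beta$ when $m$ is not small. In this case the kernel is almost constant near the equator, and we estimate the curvature of $\Phi L$ directly.

\begin{lem}\label{thick}
Let $\beta\le n^{-1/4}g_0$ and $\epsilon=n^{-1/24}$. Then
\[
\B\ge(1-3\epsilon)\,g_0\max\{I(K),I(L)\}^{1-3/n}.
\]
\end{lem}
\pf By (\ref{che}), (\ref{ode}), Lemma \ref{mom} and the Cauchy-Schwarz inequality,
\[
\E|a-\alpha|\le Cn^{-1/2}\,\E\Big[\frac{|t|(a+b)}{\sqrt{1-t^2}}+c\Big]\le C\big(\sqrt{\alpha\beta}+\alpha n^{-1/2}\big)\le C\epsilon^3g_0 .
\]
Since $\alpha\ge g_0-\beta$, the event $a(t)<(1-\epsilon)g_0$ has probability at most $C\epsilon^2$.

Let $\nu=\mu_L/I(L)$ and $S_u=\{y:a(u\cdot y)\ge(1-\epsilon)g_0\}$. Define
\[
\Gamma=\iint|y\wedge y'|^2\,d\nu\,d\nu,\qquad\Gamma(u)=\iint_{S_u\times S_u}|u\wedge y\wedge y'|^2\,d\nu\,d\nu .
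\]
Then $0<\Gamma\le1$, $\Gamma(u)\le\Gamma$ and $\E\Gamma(u)\ge(1-2/n-C\epsilon^2)\Gamma$. By Markov's inequality, there is a set of $u$ of probability at least $\frac12$ on which $\nu(S_u)\ge1-\epsilon$, $\Gamma(u)\ge\Gamma/2$ and $\nu(\{\pm u\})=0$. Fix such a point $u$.

Let $M$ be the dilate of $\Phi L$ with support function $h=\int g(\,\cdot\,y)\,d\mu_L(y)$. Let $\bar y$ be the normalized projection of $y$ onto $u^\perp$, and let $\Sigma_u$ be the $\nu$-average of $\bar y\otimes\bar y$ over $S_u$. By (\ref{hess}), and because $\mu_L$ has its centroid at the origin, we have on $u^\perp$
\[
\nabla^2h(u)=\int\big(a\,(\Id-\bar y\otimes\bar y)+b\,\bar y\otimes\bar y\big)\,d\mu_L\ \ge\ (1-\epsilon)^2g_0I(L)\,(\Id-\Sigma_u).
\]
The eigenvalues $\sigma_1\ge\sigma_2\ge\dots$ of $\Sigma_u$ are nonnegative with sum one, and $1-\sigma\ge4^{-\sigma}$ for $0\le\sigma\le\frac12$. Hence
\[
\det(\Id-\Sigma_u)\ge\tfrac14(1-\sigma_1)\ge\tfrac18(1-\tr\Sigma_u^2)\ge\tfrac18\Gamma(u)\ge\tfrac1{16}\Gamma .
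\]
This bounds the curvature function $F=\det(\nabla^2h|_{u^\perp})$ of $M$ from below on half of the sphere. The affine isoperimetric inequality \cite[Section 10.5]{Schn} states that $(V(M)/\kappa_n)^{n-1}\ge(\E F^{n/(n+1)})^{n+1}$. Together with (\ref{mink}) it gives
\begin{equation}\label{curv}
\B=\int h\,d\mu_K\ge(1-C/n)(1-\epsilon)^2g_0\,I(L)\,\Gamma^{1/(n-1)}.
\end{equation}

To bound $\Gamma$, let $e$ be a unit eigenvector for the largest eigenvalue of $\Sigma=\int y\otimes y\,d\nu$. Then $\int(1-(y\cdot e)^2)\,d\nu\le1-\tr\Sigma^2=\Gamma$. Apply (\ref{mink}) to $L$ and the ellipsoid with semi-axis $\sqrt\Gamma$ in direction $e$ and all other semi-axes equal to one. This yields $\Gamma^{1/(2n)}\le I(L)\sqrt{2\Gamma}$, so that
\[
\Gamma^{1/(n-1)}\ge(\sqrt2\,I(L))^{-3/n}.
\]
Insert this into (\ref{curv}), and then interchange $K$ and $L$. \eop

\pfof{bil} Put $x=\max\{I(K),I(L)\}^{1-3/n}$, so that $(1+m)^{1/3}\le x\le1+m$. Since $\tau_\Phi\le2$, we may assume that $\B\le2g_0(1+m)$.

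If $m\le n^{-1/30}$ or $\beta\ge n^{-1/4}g_0$, then Lemma \ref{rem} shows that $C\alpha\R_1+\R_2\le\alpha m/2$ for large $n$. So (\ref{basic}) gives
\begin{equation}\label{final}
\B\ge g_0+\frac\beta2(d-1)+\frac\alpha2m .
\end{equation}
The claim follows, since $d\ge1$ and $\alpha\ge\tau_\Phi g_0/2$.

Otherwise $x\ge1+n^{-1/30}/4$, and Lemma \ref{thick} applies. For large $n$ it gives
\[
\B/g_0\ge(1-3n^{-1/24})x\ge1+\tfrac12(x-1)\ge1+\tfrac14\tau_\Phi(x-1).
\]
All conditions imposed on $n$ are independent of $g$, $K$ and $L$. So the inequality passes from polynomials to all generating functions. \eop

\abschnitt{Volume Inequalities and Induced Operators}

\pfof{quant} The upper bound is the case $i=0$ of \cite[Theorem 6.7]{Schu}. For the lower bound, let $M$ be the dilate of $\Phi K$ with support function $\int g(\,\cdot\,y)\,d\mu_K(y)$. The middle term in the theorem equals $g_0^{-1}(V(M)/\kappa_n)^{1/n}$. For $L=M+\rho B^n$ with $\rho>0$,
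\[
\B(K,L)=\int h(M,\cdot)\,d\mu_L\le\int h(L,\cdot)\,d\mu_L=(V(L)/\kappa_n)^{1/n}.
\]
Apply Theorem \ref{bil} and let $\rho\to0$. \eop

\pfof{main} Only the right inequality in (\ref{conj}) needs a proof, and balls give equality in it.

Let $i=0$. The inequality is contained in Theorem \ref{quant}. If $\Phi$ is not a multiple of $\Pi$, then $\tau_\Phi>0$. Equality then forces $I(K)=1$, so $K$ is a ball.

If $\Phi$ is a multiple of $\Pi$, ellipsoids give equality by affine invariance. Conversely, suppose that equality holds, and let $L=\Phi K$. Then $\B(K,L)=g_0$. Along the polynomial approximations of $g$ we have $\alpha\to0$ and $\beta\to g_0$, by Lemma \ref{tau}, so (\ref{final}) applies to them. As $L=-L$, the fields $X$ and $Y$ can be kept fixed. Passing to the limit, we obtain $d=1$. By (\ref{Bd}), $\gamma=0$ and hence $X=Au$. Now (\ref{law}) says that $\mu_K$ is a multiple of the surface area measure of $A^{-1}B^n$. So $K$ is an ellipsoid.

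For $i\ge1$ we use Lutwak's mixed bodies \cite{Lut86}. Since $\dim K\ge n-i$, the measure $S_{n-1-i}(K,\cdot)$ is not concentrated on a great subsphere. It is therefore the surface area measure of some $Q\in\mathcal K_0^n$, and $\Phi_iK=\Phi Q$. Write
\[
\varrho_j(M)=(W_j(M)/\kappa_n)^{1/(n-j)}.
\]
For $M\in\mathcal K_0^n$ we have $\varrho_i(M)\ge\varrho_0(M)$, with equality only for balls. Since $V(Q)=V(K[n-1-i],B^n[i],Q)$, the Aleksandrov-Fenchel inequality gives
\[
\varrho_0(Q)^n\ge\varrho_i(K)^{n-1-i}\varrho_i(Q)\ge\varrho_i(K)^{n-1-i}\varrho_0(Q).
\]
Combining this with the case $i=0$, we find
\[
\varrho_i(\Phi_iK)\ge\varrho_0(\Phi Q)\ge r_\Phi\,\varrho_0(Q)^{n-1}\ge r_\Phi\,\varrho_i(K)^{n-1-i},
\]
which is the right inequality in (\ref{conj}). Equality requires $\varrho_i(Q)=\varrho_0(Q)$, so $Q$ is a ball. Then $S_{n-1-i}(K,\cdot)$ is a multiple of spherical Lebesgue measure, and $K$ is a ball by the Aleksandrov-Fenchel-Jessen theorem. \eop

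\end{document}
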